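\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\I{\mathbb I}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cV{\mathcal V}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\da{^\downarrow}\def\uno{\mathbf 1}
\def\EOE{\hfill$\triangle$}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\re}{re}\DeclareMathOperator{\spn}{span}

\title{Weighted majorization bounds for Ritz values\\ of self-adjoint matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
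\begin{document}
\maketitle

\begin{abstract}
\noindent
We obtain mixed type submajorization bounds for the change in the Ritz values of a self-adjoint matrix, in which each Ritz vector carries its own weight. Constant weights give the bounds conjectured by Zhu and Knyazev and proved by Massey, Stojanoff and Z\'arate. Other weights measure the error of each Ritz value against its own residual and its own angle, with constant one and in all unitarily invariant norms. We determine the weights for which the weighted bound holds without correction, and we find a sharp logarithmic correction for Lipschitz weights. For arbitrary weights we get sharp enclosures of the individual Ritz values, and we show that the uncorrected bound fails even if a permutation and a constant factor are allowed.
\end{abstract}

\section{Introduction}

How far Ritz values move when the trial subspace changes is a basic question in the analysis of the Rayleigh--Ritz method \cite{KA,MSZ,MSZ2,ZAK,ZK}. Let $A$ be a $d\times d$ self-adjoint matrix and let $X,Y$ be $d\times k$ isometries with ranges $\cX,\cY$. The Ritz values $\lambda,\mu\in\R^k$ are the eigenvalues, in non-increasing order, of $\rho(X)=X^*AX$ and $\rho(Y)=Y^*AY$. A bound for $\lambda-\mu$ is of \emph{mixed type} if it uses both the principal angles $\Theta=\Theta(\cX,\cY)$ and the residuals $R_X=AX-X\rho(X)$, $R_Y=AY-Y\rho(Y)$. The strongest bounds of this type known to us were conjectured by Zhu and Knyazev \cite{ZK} and proved by Massey, Stojanoff and Z\'arate \cite[Theorem 3.3]{MSZ}: if $\Theta_1<\pi/2$, then
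\begin{align}
|\lambda-\mu|&\prec_w \frac{s(P_\cX R_Y)+s(P_\cY R_X)}{\cos\Theta},\label{old1}\\
|\lambda-\mu|&\prec_w \big[s(P_{\cX+\cY}R_X)+s(P_{\cX+\cY}R_Y)\big]\tan\Theta.\label{old2}
\end{align}

These bounds are attained, but they ignore which Ritz vector carries which residual. In subspace methods the residuals of different Ritz vectors often differ by many orders of magnitude \cite{HN}. In that case \eqref{old2} charges every Ritz value with the largest residual and the largest angle.

In this work we show that \eqref{old1} and \eqref{old2} are the constant weight case of a family of sharp weighted bounds. We describe them here for an $A$-invariant $\cX$; Section \ref{main} treats general $\cX$. Let the columns of $X$ and $Y$ be the Ritz vectors, and let $V,W$ be diagonal matrices with positive diagonals $v,w$. One may think of $w_j$ as the norm of the $j$th residual, and of $v_j$ as the sine of the angle between the $j$th eigenvector and $\cY$. Put $\gamma=s(R_YW^{-1})\tan\Theta$. For \emph{every} $w$ we prove that
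\begin{equation}\label{intro1}
(\mu-\gamma_1w)\da\le\lambda\le(\mu+\gamma_1w)\da .
\end{equation}
If $|w_i-w_j|\le L|\mu_i-\mu_j|$ for all $i,j$, and $0<L<1/\gamma_1$, then
\begin{equation}\label{intro2}
-\log\Big(1-L\,\frac{|\lambda-\mu|}{w}\Big)\prec_w-\log(1-L\gamma).
\end{equation}
For constant $w$, letting $L\to0$ gives \eqref{old2}. If $v$ is non-decreasing and $w$ is non-increasing, then no correction is needed and both weights can be used:
\begin{equation}\label{intro3}
\frac{\lambda-\mu}{v\,w}\prec_w\frac{s(V^{-1}X^*R_YW^{-1})}{\cos\Theta}
\prec_w\frac{s(P_{\cY^\perp}XV^{-1})\,s(R_YW^{-1})}{\cos\Theta}.
\end{equation}
The first relation holds for all $A,\cX,\cY$ only for these weights.

The simplest statement one could hope for is that, for every $w$, the errors divided by $w$ are submajorized by $\gamma$ after a suitable matching of $\lambda$ with $\mu$. We show that this is false, even up to a constant: the sum of the weighted errors can exceed $\sum_j\gamma_j$ by a factor of order $\sqrt{\log k}$. For the largest weighted error it is true with the constant $\sqrt3$.

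The paper is organized as follows. Section \ref{prel} fixes the notation. In Section \ref{s31} we state a weighted comparison of the two Rayleigh quotients, valid for all weights. In Section \ref{s32} we deduce the majorization bounds and a relative error bound, and we discuss earlier work. Section \ref{s33} deals with sharpness and matchings. The longer proofs, including two weighted versions of Lidskii's theorem, are in the Appendix (Section \ref{app}).

\section{Preliminaries}\label{prel}

\noindent{\bf Notation and terminology.}
We write $\cH(k)$ for the self-adjoint $k\times k$ complex matrices, $\I_k=\{1,\dots,k\}$ and $\uno=(1,\dots,1)$. For $x\in\R^k$, $D_x$ is the diagonal matrix with diagonal $x$, $x\da$ is the non-increasing rearrangement of $x$, and $x^+$ is its positive part. Operations, functions and inequalities on vectors are understood entrywise. The vectors $\eig(B)$ and $s(B)$ list the eigenvalues (when they are real) and the singular values of $B$ in non-increasing order. Also, $\|B\|=s_1(B)$ and $\re B=(B+B^*)/2$. For a subspace $\cV$, $P_\cV$ is the orthogonal projection onto $\cV$ and $B_\cV=P_\cV B|_\cV$ is the compression of $B$.

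For $x,y\in\R^k$ we write $x\prec_w y$ if $\sum_{i\le j}x\da_i\le\sum_{i\le j}y\da_i$ for all $j\in\I_k$, and $x\prec y$ if in addition the total sums agree. We have $f(x)\prec_w f(y)$ if $x\prec y$ and $f$ is convex, and also if $x\prec_w y$ and $f$ is convex and non-decreasing. For $x,y\ge0$, the relation $x\prec_w y$ means that $D_x$ is at most $D_y$ in every unitarily invariant norm \cite{Bh}.

\medskip\noindent{\bf Principal angles.}
If $X,Y$ are $d\times k$ isometries with ranges $\cX,\cY$, then $\Theta=\Theta(\cX,\cY)$ is the non-increasing vector in $[0,\pi/2]^k$ whose cosines are the singular values of $X^*Y$. We have $s(P_{\cY^\perp}X)=s(P_{\cX^\perp}Y)=\sin\Theta$. If $\Theta_1<\pi/2$, then $s((X^*Y)^{-1})=1/\cos\Theta$.

\medskip\noindent{\bf The geometric mean.}
For positive definite $B,C$, the matrix
\[
B\#C=C\#B=B^{1/2}(B^{-1/2}CB^{-1/2})^{1/2}B^{1/2}
\]
is the unique positive solution of $GB^{-1}G=C$. It is also the largest self-adjoint $G$ with $\left(\begin{smallmatrix}B&G\\G&C\end{smallmatrix}\right)\ge0$; see \cite[Chapter 4]{Bh2}. It follows that $\#$ is monotone in each argument and that
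\begin{equation}\label{gm}
(B\#C)_\cV\le B_\cV\#C_\cV,\qquad B\#C\le\tfrac12(tB+t^{-1}C)\quad\text{for }t>0.
\end{equation}

\section{Main results}\label{main}

\begin{setting}\label{set}
Throughout this section we use the following notation.
\begin{enumerate}
\item $A\in\cH(d)$, and $\cX,\cY\subset\C^d$ are $k$-dimensional subspaces with $\Theta_1<\pi/2$.
\item $X,Y$ are isometries onto $\cX,\cY$ whose columns are Ritz vectors. That is, $\rho(X)=D_\lambda$ and $\rho(Y)=D_\mu$ with $\lambda,\mu$ non-increasing.
\item $T=X^*Y$. Since $X^*AY=D_\lambda T+R_X^*Y=TD_\mu+X^*R_Y$, we have
\[
E:=D_\lambda T-TD_\mu=X^*R_Y-R_X^*Y .
\]
\item $v,w\in\R_{>0}^k$ are the \emph{weights}, and $V=D_v$, $W=D_w$.
\item $\gamma\in\R^k_{\ge0}$ is any non-increasing vector with $s(V^{-1}EW^{-1})/\cos\Theta\prec_w\gamma$. We call such a vector \emph{admissible}.\EOE
\end{enumerate}
\end{setting}

\begin{lemma}\label{adm}
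With $P=P_{\cX+\cY}$, the following vectors are admissible:
\begin{align*}
\gamma^{\cos}&=\frac{s(V^{-1}X^*R_YW^{-1})+s(W^{-1}Y^*R_XV^{-1})}{\cos\Theta},\\
\gamma^{\tan}&=\frac{s(P_{\cY^\perp}XV^{-1})\,s(PR_YW^{-1})+s(P_{\cX^\perp}YW^{-1})\,s(PR_XV^{-1})}{\cos\Theta}.
\end{align*}
\end{lemma}
\begin{proof}
The range of $R_Y$ lies in $\cY^\perp$, and that of $P_{\cY^\perp}X$ lies in $\cX+\cY$. Hence $X^*R_Y=(P_{\cY^\perp}X)^*PR_Y$, and likewise $Y^*R_X=(P_{\cX^\perp}Y)^*PR_X$. Now apply items 1 and 6 of Theorem \ref{facts}.
\end{proof}

For $v=w=\uno$ these vectors are the right-hand sides of \eqref{old1} and \eqref{old2}. If $\cX$ is $A$-invariant and $v=\uno$, then $\gamma^{\tan}=s(PR_YW^{-1})\tan\Theta\le s(R_YW^{-1})\tan\Theta$.

\subsection{A weighted comparison of Rayleigh quotients}\label{s31}

The first result compares $\rho(Y)$ with the Rayleigh quotient of $\cX$ in a basis that depends on the weights.

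\begin{theorem}\label{master}
Under Setting \ref{set}, let $U$ be the unitary factor in the polar decomposition of $V^{-1}TW^{-1}$, and put
\[
H=\rho(XU)-\rho(Y)=U^*D_\lambda U-D_\mu,\qquad G=(U^*V^2U)\#W^2 .
\]
Then $s(G^{-1/2}HG^{-1/2})\prec_w\gamma$.
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

We say that $(a,b)$ is a \emph{splitting} of the weights in each of these cases:
\begin{enumerate}
\item[(i)] $v=\uno$ and $(a,b)=(0,w)$;
\item[(ii)] $w=\uno$ and $(a,b)=(v,0)$;
\item[(iii)] $v,w$ are arbitrary and $(a,b)=(tv^2/2,\,w^2/(2t))$ for some $t>0$.
\end{enumerate}
Every splitting satisfies
\begin{equation}\label{split}
G\le U^*D_aU+D_b ,
\end{equation}
with equality in (i) and (ii), and by \eqref{gm} in (iii).

\begin{corollary}\label{indiv}
Under Setting \ref{set}, every splitting $(a,b)$ satisfies
\[
(\lambda-\gamma_1a)\da\le(\mu+\gamma_1b)\da\quad\text{and}\quad(\mu-\gamma_1b)\da\le(\lambda+\gamma_1a)\da .
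\]
In particular, \eqref{intro1} holds when $v=\uno$.
\end{corollary}
\begin{proof}
Theorem \ref{master} and \eqref{split} give $\pm H\le\gamma_1(U^*D_aU+D_b)$. Thus $U^*D_{\lambda-\gamma_1a}U\le D_{\mu+\gamma_1b}$ and $D_{\mu-\gamma_1b}\le U^*D_{\lambda+\gamma_1a}U$. Now compare eigenvalues.
\end{proof}

\subsection{Weighted majorization error bounds of the mixed type}\label{s32}

\begin{theorem}\label{mono}
Under Setting \ref{set}, if $v$ is non-decreasing and $w$ is non-increasing, then
\begin{equation}\label{eqmono}
\frac{(\lambda-\mu)^+}{v\,w}\prec_w\gamma .
\end{equation}
Conversely, fix $v,w\in\R^k_{>0}$. If \eqref{eqmono} holds with $\gamma=\gamma^{\cos}$ for all $A\in\cH(2k)$ and all $X,Y$ as in Setting \ref{set} with $\cX$ invariant, then $v$ is non-decreasing and $w$ is non-increasing.
\end{theorem}
\begin{proof}
See the Appendix for \eqref{eqmono}, and Example \ref{exsharp} for the converse.
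\end{proof}

Exchanging $\cX$ and $\cY$ gives the same bound for $(\mu-\lambda)^+$ when $v$ is non-increasing and $w$ is non-decreasing. To treat both signs at once, and weights that are not monotone, we use the convex increasing functions
\[
\phi_L(x)=-\frac1L\log(1-Lx)\quad(L>0,\ 0\le x<1/L),\qquad \phi_0(x)=x .
\]
They satisfy $x\le\phi_L(x)\le x/(1-Lx)$. Vectors $a,b$ are \emph{similarly ordered} if $(a_i-a_j)(b_i-b_j)\ge0$ for all $i,j$.

\begin{theorem}\label{lip}
Under Setting \ref{set}, let $(a,b)$ be a splitting with $a,b$ similarly ordered. Let $L\ge0$ satisfy $L\gamma_1<1$ and
\begin{equation}\label{lipc}
|a_i-a_j|\le L|\lambda_i-\lambda_j|,\qquad |b_i-b_j|\le L|\mu_i-\mu_j|\qquad(i,j\in\I_k).
\end{equation}
Then
\begin{equation}\label{eqlip}
\phi_L\Big(\frac{|\lambda-\mu|}{a+b}\Big)\prec_w\phi_L(\gamma).
\end{equation}
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

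In cases (i) and (ii), and in case (iii) with $w=tv$, the ordering hypothesis is automatic and $a+b=vw$. Case (i) contains \eqref{intro2}. Taking $w=\uno$ and $L=0$ in case (i), and using Lemma \ref{adm}, we recover \eqref{old1} and \eqref{old2}. An arbitrary weight can be made Lipschitz by raising it locally, which gives the following bound.

\begin{corollary}\label{env}
Under Setting \ref{set}, assume that $\cX$ is $A$-invariant. Let $w\in\R^k_{>0}$ be arbitrary and put $\gamma=s(P_{\cX+\cY}R_YW^{-1})\tan\Theta$. For $L\ge0$ with $L\gamma_1<1$, let $\hat w_j=\max_i\,(w_i-L|\mu_i-\mu_j|)$. Then
\[
\frac{|\lambda-\mu|}{\hat w}\prec_w\phi_L(\gamma)\le\frac{\gamma}{1-L\gamma}.
\]
\end{corollary}
\begin{proof}
Since $\hat w\ge w$, the vector $\gamma$ is admissible for the weights $\uno,\hat w$. The splitting $(0,\hat w)$ satisfies \eqref{lipc}, so Theorem \ref{lip} applies.
\end{proof}

Thus a large weight $w_i$ affects the $j$th Ritz value only if $w_i-w_j>L|\mu_i-\mu_j|$. Nothing is assumed about the eigenvalues of $A$ on $\cX^\perp$. Weights built from the Ritz values give a scale invariant bound, with the residuals measured in the dual norm.

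\begin{corollary}\label{rel}
Under Setting \ref{set}, assume that $A$ is positive definite. Put $K_X=A^{-1/2}R_X\,\rho(X)^{-1/2}$, define $K_Y$ likewise, and let $\Theta_A=\Theta(A^{1/2}\cX,A^{1/2}\cY)$. Then
\[
\frac{|\lambda-\mu|}{\sqrt{\lambda\mu}}\prec_w\big[s(K_X)+s(K_Y)\big]\frac{\sin\Theta_A}{\cos\Theta}.
\]
\end{corollary}
\begin{proof}
Take $v=\sqrt\lambda$ and $w=\sqrt\mu$ in Theorem \ref{master}, and let $Z=W^{-1}U^*D_\lambda UW^{-1}$. Then $H=W(Z-I)W$ and $G=WZ^{1/2}W$, so $G^{-1}H$ is similar to $Z^{1/2}-Z^{-1/2}$. By item 5 of Theorem \ref{facts}, $\log(\lambda/\mu)\prec\log\eig(Z)$. Applying the convex function $2|\sinh(x/2)|$ gives
\[
|\lambda-\mu|/\sqrt{\lambda\mu}\prec_w s(G^{-1/2}HG^{-1/2})\prec_w\gamma^{\cos}.
\]
Next, $V^{-1}X^*R_YW^{-1}=(A^{1/2}XV^{-1})^*K_Y$. Here $A^{1/2}XV^{-1}$ is an isometry onto $A^{1/2}\cX$, and the range of $K_Y$ is orthogonal to $A^{1/2}\cY$. Hence $s(V^{-1}X^*R_YW^{-1})\prec_w s(K_Y)\sin\Theta_A$. The other term of $\gamma^{\cos}$ is treated in the same way.
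\end{proof}

\begin{remark}[Relations with previous results]
The proof of \eqref{old1} in \cite{MSZ} takes the polar decomposition of $T$ and then the real part of $E$, in the spirit of the commutator inequalities of \cite{BDK}. We use the same device. The new steps in Theorem \ref{master} are to decompose $V^{-1}TW^{-1}$ instead, and to compare its positive factor with a geometric mean. Lidskii's theorem, which finishes the proof in \cite{MSZ}, then has to be replaced by weighted versions.

Note that $V^{-1}EW^{-1}$ is the Hadamard product of $T$ with the matrix $[(\lambda_i-\mu_j)/(v_iw_j)]$, whose rank is at most two. A result of R.-C. Li \cite{Li} on such products (see also \cite{ZL}) gives a weighted bound for arbitrary weights in the Frobenius norm, with the factor $1/\cos\Theta_1$ and an unspecified matching. For unitary $T$ and the weights $\sqrt\lambda,\sqrt\mu$, the first step in the proof of Corollary \ref{rel} is due to C.-K. Li and Mathias \cite{LM}. Relative residual bounds without principal angles appear in \cite{Dr}. Haas and Nakatsukasa \cite{HN} exploit individual residuals in quadratic bounds, which need information on spectral gaps. The bounds in \cite{KA,MSZ2} are a priori and do not involve residuals.\EOE
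\end{remark}

\subsection{Sharpness, and matchings for arbitrary weights}\label{s33}

All our examples come from one construction. Let $C=X_0D_\lambda X_0^*$ and $D=Y_0D_\mu Y_0^*$, with $X_0,Y_0$ unitary. Put $\Delta=C-D$, fix $\theta\in(0,\pi/2)$, and let
\[
A=\begin{pmatrix}C&0\\0&C-\Delta/\sin^2\theta\end{pmatrix},\qquad
X=\begin{pmatrix}X_0\\0\end{pmatrix},\qquad
Y=\begin{pmatrix}\cos\theta\,Y_0\\ \sin\theta\,Y_0\end{pmatrix}.
\]
Then $\cX$ is invariant, $\Theta=\theta\uno$, $\rho(X)=D_\lambda$ and $\rho(Y)=D_\mu$. The two blocks of $R_Y$ are $\cos\theta\,\Delta Y_0$ and $-\cos\theta\cot\theta\,\Delta Y_0$. Therefore
\begin{equation}\label{real}
\gamma^{\cos}=s(V^{-1}X_0^*\Delta Y_0W^{-1}),\qquad s(R_YW^{-1})\tan\Theta=s(\Delta Y_0W^{-1}),
\end{equation}
and the two vectors coincide when $v=\uno$. We take $\gamma=\gamma^{\cos}$ in the examples.

\begin{example}\label{exsharp}
If $X_0=Y_0=I$, then $\gamma$ is a rearrangement of $|\lambda-\mu|/(vw)$. So \eqref{eqmono} is an equality when $\lambda\ge\mu$, and \eqref{eqlip} is an equality when $a+b=vw$.

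Next let $v=\uno$, $Y_0=I$ and $C=D_\mu\pm gW$ with $g>0$. Then $\gamma_1=g$, and one side of \eqref{intro1} is attained for all indices at once. Here \eqref{old2} bounds each error only by $g\max_iw_i$. If $\mu\pm gw$ is non-increasing, then \eqref{intro1} gives the exact value $gw_j$, so the gain can be arbitrarily large.

Finally, let $Y_0=I$, let $X_0$ be the transposition of $j$ and $j+1$, and let $\lambda_i=\mu_i$ for $i\ne j,j+1$. If $(\lambda_j,\lambda_{j+1},\mu_j,\mu_{j+1})$ is $(1,0,0,0)$ or $(0,0,0,-1)$, then $\gamma_1=1/(v_jw_{j+1})$. In the first case \eqref{eqmono} forces $w_{j+1}\le w_j$, and in the second it forces $v_j\le v_{j+1}$. This proves the converse in Theorem \ref{mono}.\EOE
\end{example}

\begin{example}\label{exlog}
In \eqref{eqlip}, $\phi_L$ cannot be replaced by $\phi_M$ for any $0\le M<L$. Let $k=2$, $\mu=(\eta,0)$, $Y_0=I$, $v=\uno$ and $w=(1-L\eta,1)$. Let $\Delta=\alpha hh^*$, where $h=(1,1)/\sqrt2$ and $0<\alpha<1/L$. As $\eta\to0^+$, up to terms $O(\eta^2)$,
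\[
\lambda=\Big(\alpha+\frac\eta2,\frac\eta2\Big),\qquad
\frac{\lambda-\mu}{w}=\Big(\alpha+\eta L\alpha-\frac\eta2,\frac\eta2\Big),\qquad
\gamma=\Big(\alpha+\frac{\eta L\alpha}2,0\Big).
\]
Hence, for small $\eta$,
\[
\sum_j\phi_M\Big(\frac{|\lambda_j-\mu_j|}{w_j}\Big)-\sum_j\phi_M(\gamma_j)=\frac\eta2\Big(1-\frac{1-L\alpha}{1-M\alpha}\Big)+O(\eta^2)>0. \tag*{$\triangle$}
\]
\end{example}

For arbitrary weights it is natural to allow a matching other than the ordered one. This works for the largest weighted error, but not for the sum.

\begin{theorem}\label{match}
Consider Setting \ref{set} with $v=\uno$.
\begin{enumerate}
\item For every $w$ there is a permutation $\pi$ with $|\lambda_{\pi(j)}-\mu_j|\le\sqrt3\,\gamma_1w_j$ for all $j\in\I_k$.
\item Let $k=2^n$ and $0<c<\sqrt{n+1}$. There are $A$, an invariant $\cX$, a subspace $\cY$ and a weight $w$ such that, with $\gamma=s(R_YW^{-1})\tan\Theta$,
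\[
\sum_{j}\frac{\min_i|\lambda_i-\mu_j|}{w_j}>c\sum_j\gamma_j .
\]
\end{enumerate}
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

Item 2 also shows that Li's conjectured inequality for Hadamard products fails in the trace norm for matrices of rank two, a case asked about in \cite{ZL}. We do not know the best constant in item 1. Nor do we have a version of Theorem \ref{lip} with denominator $vw$ for general pairs of weights.

\section{Appendix}\label{app}

We use the following classical facts; see \cite[Chapters II, III and IX]{Bh}.

\begin{theorem}\label{facts}
For matrices of compatible sizes:
\begin{enumerate}
\item $s(B+C)\prec_w s(B)+s(C)$ and $s(B_1\cdots B_n)\prec_w s(B_1)\cdots s(B_n)$.
\item The moduli of the eigenvalues of $B$ are submajorized by $s(B)$.
\item $s(\re B)\prec_w s(B)$. If $BC$ is self-adjoint, then $s(BC)\prec_w s(\re(CB))$.
\item For self-adjoint $B,C$, we have $\eig(B)-\eig(C)\prec\eig(B-C)$ and $\eig(B+C)\prec\eig(B)+\eig(C)$.
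\item For positive definite $B,C$, we have $\log\eig(B)-\log\eig(C)\prec\log\eig(C^{-1/2}BC^{-1/2})$.
\end{enumerate}
For vectors:
\begin{enumerate}
\item[6.] If $x\prec_w y$ and $x'\prec_w y'$, all four being non-negative and non-increasing, then $xx'\prec_w yy'$.
\item[7.] If $x\prec y$ and $y>0$, then $x>0$ and $\prod_ix_i\ge\prod_iy_i$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{master}]
Write $V^{-1}TW^{-1}=UN$ with $N>0$, and let $F=V^{-1}EW^{-1}$. Diagonal matrices commute, so $F=D_\lambda UN-UND_\mu$. Hence $U^*F=U^*D_\lambda U\,N-ND_\mu$. Since $\re(ND_\mu)=\re(D_\mu N)$, we get $\re(U^*F)=\re(HN)$. By item 3 of Theorem \ref{facts},
\begin{equation}\label{m1}
s(N^{1/2}HN^{1/2})\prec_w s(\re(HN))\prec_w s(F).
\end{equation}
Put $\tilde V=U^*VU$. Then $T=U\tilde VNW$, so $N^{-1}=WT^{-1}U\tilde V$. Since $G\tilde V^{-2}G=W^2$, the matrix $Q=\tilde V^{-1}GW^{-1}$ is unitary. From $G=G^*=WQ^*\tilde V$ we get $G^{-1}=\tilde V^{-1}QW^{-1}$. Therefore
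\[
N^{-1}G^{-1}=W\,(T^{-1}UQ)\,W^{-1}.
\]
Let $K=N^{-1/2}G^{-1/2}$. By item 2 of Theorem \ref{facts},
\begin{equation}\label{m2}
s(K)^2=\eig(N^{-1}G^{-1})\prec_w s(T^{-1}UQ)=1/\cos\Theta .
\end{equation}
Finally, $G^{-1/2}HG^{-1/2}=K^*(N^{1/2}HN^{1/2})K$. Items 1 and 6, with \eqref{m1} and \eqref{m2}, give $s(G^{-1/2}HG^{-1/2})\prec_w s(F)/\cos\Theta\prec_w\gamma$.
\end{proof}

For an ordered orthonormal basis $x=(x_j)$ and a real vector $c$, write $D^x_c=\sum_jc_jx_jx_j^*$. If $x$ consists of the columns of $U^*$ and $y$ is the canonical basis, then the matrices in Theorem \ref{master} are
\begin{equation}\label{HG}
H=D^x_\lambda-D^y_\mu,\qquad G=D^x_{v^2}\#D^y_{w^2}.
\end{equation}
We put $\nu=\eig(G^{-1}H)$, so that $|\nu|\prec_w\gamma$. For $J=\{j_1<\dots<j_m\}\subset\I_k$ we write $c_J=(c_{j_1},\dots,c_{j_m})$. The next lemma rests on the flag construction behind Wielandt's minimax principle \cite[Section III.3]{Bh}.

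\begin{lemma}\label{flag}
Given $x,y$ and $J$, there is an $m$-dimensional subspace $\cV$, with orthonormal bases $x',y'$, such that every non-increasing $c\in\R^k$ satisfies
\[
(D^x_c)_\cV\ge D^{x'}_{c_J}\quad\text{and}\quad(D^y_c)_\cV\le D^{y'}_{c_J}.
\]
\end{lemma}
\begin{proof}
Let $\cF_j=\spn\{x_1,\dots,x_j\}$ and $\cG_j=\spn\{y_j,\dots,y_k\}$. We first find two orthonormal families with the same span $\cV$, such that $x'_r\in\cF_{j_r}$ and $y'_r\in\cG_{j_r}$.

For generic $y$ we have $\cF_{j-1}\cap\cG_j=\{0\}$ for all $j$. Then nonzero vectors $z_j\in\cF_j\cap\cG_j$ exist and are linearly independent. Orthonormalizing $z_{j_1},\dots,z_{j_m}$ forwards gives $x'$, and orthonormalizing them backwards gives $y'$. The case of general $y$ follows by compactness.

Both inequalities are linear in $c$ and are equalities for constant $c$. So it suffices to let $c$ be the indicator of $\{1,\dots,p\}$, with $p<k$. They then follow from $P_{\cF_p}\ge\sum_{j_r\le p}x'_rx_r'^*$ and $P_{\cG_{p+1}}\ge\sum_{j_r>p}y'_ry_r'^*$.
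\end{proof}

\begin{lemma}\label{inertia}
Let $H',G'$ be self-adjoint operators on a subspace $\cV$, with $G'>0$, and let $r\le\dim\cV$. If $(H-tG)_\cV\ge H'-tG'$ for $t=\nu_r^+$, then $\eig_r(G'^{-1}H')\le\nu_r^+$.
\end{lemma}
\begin{proof}
By Sylvester's law of inertia, $H-tG$ has at most $r-1$ positive eigenvalues. The same holds for its compression to $\cV$, and hence for $H'-tG'$.
\end{proof}

The main step towards Theorem \ref{mono} is a trace inequality. As in \cite{HW}, the proof passes to doubly stochastic matrices. Here there are two of them, and we bound both by means of explicit dual variables.

\begin{proposition}\label{trace}
Let $x,y$ be orthonormal bases of $\C^m$. Let $\lambda,\mu\in\R^m$ be non-increasing with $\lambda\ge\mu$. Let $v,w\in\R^m_{>0}$, with $v$ non-decreasing and $w$ non-increasing. Then the matrices in \eqref{HG} satisfy
\[
\tr(G^{-1}H)\ge\sum_{j=1}^m\frac{\lambda_j-\mu_j}{v_jw_j}.
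\]
\end{proposition}
\begin{proof}
Extend $\lambda,\mu,v,w$ to functions on $[1,m]$ by linear interpolation, and denote derivatives by dots. Put
\[
\kappa=\frac vw,\qquad z=\frac{\lambda+\mu}2,\qquad h=\frac{\lambda-\mu}2,\qquad
\zeta(t)=\int_1^t\frac{\kappa\dot z-\dot\kappa h}{v^2}.
\]
Since $\dot\kappa\ge0$, $\dot z\le0$ and $h\ge0$, we have $\dot\zeta\le0$. For $i,j\in\I_m$ define the functions
\[
f_i=\zeta+\frac{\kappa(\lambda_i-z)}{v_i^2},\qquad g_j=-\zeta+\frac{z-\mu_j}{\kappa w_j^2}.
\]
Using $\kappa\dot z=v^2\dot\zeta+\dot\kappa h$ we find, away from the integers,
\[
v_i^2\dot f_i=(v_i^2-v^2)\dot\zeta+\dot\kappa(\lambda_i-\lambda),\qquad
w_j^2\dot g_j=(w^2-w_j^2)\dot\zeta+\frac{\dot\kappa}{\kappa^2}(\mu_j-\mu).
\]
Both terms in the first expression are $\le0$ on $[1,i]$ and $\ge0$ on $[i,m]$. The same holds for the second expression, with $j$ in place of $i$. Hence, for all $t\in[1,m]$,
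\begin{equation}\label{dual}
f_i(t)\ge f_i(i),\qquad g_j(t)\ge g_j(j),\qquad\text{and}\qquad f_j(j)+g_j(j)=\frac{\lambda_j-\mu_j}{v_jw_j}.
\end{equation}

Let $B=D^x_{v^2}$ and $C=D^y_{w^2}$. Since $GB^{-1}G=C$, the matrices $G^{-1/2}BG^{-1/2}$ and $G^{-1/2}CG^{-1/2}$ are inverse to each other. So there are a basis $e_1,\dots,e_m$ and numbers $\tau_l>0$ with
\[
e_l^*Ge_n=\delta_{ln},\qquad e_l^*Be_n=\tau_l\,\delta_{ln},\qquad e_l^*Ce_n=\tau_l^{-1}\delta_{ln}.
\]
We have $\tau_l^2=e_l^*Be_l/e_l^*Ce_l\in[v_1^2/w_1^2,\,v_m^2/w_m^2]$. Hence $\tau_l=\kappa(t_l)$ for some $t_l\in[1,m]$. The families $(\tau_l^{-1/2}B^{1/2}e_l)_l$ and $(\tau_l^{1/2}C^{1/2}e_l)_l$ are orthonormal bases. Therefore the matrices
\[
p_{il}=v_i^2\,|x_i^*e_l|^2/\tau_l,\qquad q_{jl}=\tau_l\,w_j^2\,|y_j^*e_l|^2
\]
are doubly stochastic. Since $\sum_i|x_i^*e_l|^2=\sum_j|y_j^*e_l|^2$ and $\sum_ip_{il}=\sum_jq_{jl}=1$,
\begin{align*}
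e_l^*He_l&=\sum_i|x_i^*e_l|^2\big(\lambda_i-z(t_l)\big)+\sum_j|y_j^*e_l|^2\big(z(t_l)-\mu_j\big)\\
&=\sum_ip_{il}f_i(t_l)+\sum_jq_{jl}g_j(t_l).
\end{align*}
Summing over $l$ and using \eqref{dual}, we obtain
\[
\tr(G^{-1}H)=\sum_le_l^*He_l\ge\sum_if_i(i)+\sum_jg_j(j)=\sum_j\frac{\lambda_j-\mu_j}{v_jw_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eqmono}]
Let $J$ be a set of $m$ indices at which $\lambda_j>\mu_j$, and take $\cV,x',y'$ from Lemma \ref{flag}. Put
\[
H'=D^{x'}_{\lambda_J}-D^{y'}_{\mu_J},\qquad G'=D^{x'}_{v_J^2}\#D^{y'}_{w_J^2}.
\]
Lemma \ref{flag}, applied to $\lambda$ and $\mu$, gives $H_\cV\ge H'$. Applied to $-v^2$ and $w^2$, together with \eqref{gm}, it gives $G_\cV\le G'$. Thus $(H-tG)_\cV\ge H'-tG'$ for all $t\ge0$. By Proposition \ref{trace}, Lemma \ref{inertia} and Theorem \ref{master},
\[
\sum_{j\in J}\frac{\lambda_j-\mu_j}{v_jw_j}\le\tr(G'^{-1}H')\le\sum_{r=1}^m\nu_r^+\le\sum_{r=1}^m\gamma_r .\qedhere
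\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
We may assume that $L>0$, since the case $L=0$ follows by letting $L\to0$. Put $u=a+b$. Let $J$ be a set of $m$ indices at which $\lambda_j>\mu_j$. Take $\cV,x',y',H'$ as in the previous proof, and let $S=D^{x'}_{a_J}+D^{y'}_{b_J}>0$.

For $0\le t\le1/L$, the vectors $\lambda-ta$ and $\mu+tb$ are non-increasing by \eqref{lipc}. So \eqref{split} and Lemma \ref{flag} give
\[
(H-tG)_\cV\ge(D^x_{\lambda-ta}-D^y_{\mu+tb})_\cV\ge H'-tS .
\]
Since $\nu_r^+\le\gamma_1<1/L$, Lemma \ref{inertia} gives $\eig_r(S^{-1}H')\le\nu_r^+$ for $r\in\I_m$. Hence $S-LH'>0$ and
\begin{equation}\label{l1}
\frac{\det(S-LH')}{\det S}\ge\prod_{r=1}^m(1-L\nu_r^+).
\end{equation}
Now $S-LH'=D^{y'}_{(L\mu+b)_J}-D^{x'}_{(L\lambda-a)_J}$, and both subscripts are non-increasing vectors. Item 4 of Theorem \ref{facts} gives $(u-L(\lambda-\mu))_J\prec\eig(S-LH')$. Since $a,b$ are similarly ordered, it also gives $\eig(S)\prec u_J$. By item 7 (compare \cite{Fi}), the numbers $u_j-L(\lambda_j-\mu_j)$, $j\in J$, are positive, and
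\[
\prod_{j\in J}\big(u_j-L(\lambda_j-\mu_j)\big)\ge\det(S-LH'),\qquad \prod_{j\in J}u_j\le\det S .
\]
Combining this with \eqref{l1} and taking logarithms,
\[
\sum_{j\in J}\phi_L\Big(\frac{\lambda_j-\mu_j}{u_j}\Big)\le\sum_{r=1}^m\phi_L(\nu_r^+).
\]
Exchanging $(\lambda,a,x)$ with $(\mu,b,y)$ gives the same inequality for indices with $\mu_j>\lambda_j$, in terms of the negative eigenvalues of $G^{-1}H$. The nonzero terms on the two right-hand sides come from different entries of $\nu$. Adding the two inequalities gives $\phi_L(|\lambda-\mu|/u)\prec_w\phi_L(|\nu|)$. Finally, $\phi_L(|\nu|)\prec_w\phi_L(\gamma)$ because $\phi_L$ is convex and increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{match}]
\emph{Item 1.} Let $\mathcal I_j$ be the closed interval with center $\mu_j$ and radius $\sqrt3\gamma_1w_j$. By Hall's marriage theorem, applied to the connected components of unions of these intervals, it suffices to prove the following. If an open bounded interval contains $\mathcal I_j$ for all $j$ in a set $J$, then it contains at least $|J|$ of the $\lambda_i$. After an affine change of variable, we may assume that this interval is $(-1,1)$.

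Let $Z$ consist of the columns of $T/\cos\Theta_1$ indexed by $J$. Put $C=D_\lambda$, $D=D_{\mu_J}$ and $\Omega=\gamma_1D_{w_J}$. Then
\[
\Gamma:=Z^*Z\ge I,\qquad CZ=ZD+F\Omega\ \text{ with }\|F\|\le1,\qquad \sqrt3\,\Omega<I-|D| .
\]
Let $D_\pm=I\pm D$ and $M_\pm=Z^*(I\pm C)Z=\Gamma D_\pm\pm Z^*F\Omega$. Using $2\re(Z^*B)\ge-Z^*Z-B^*B$ we get
\[
M_\pm D_\pm^{-1}+D_\pm^{-1}M_\pm\ge\Gamma-\Omega^2D_\pm^{-2}\ge I-\Omega^2D_\pm^{-2}.
\]
For $B>0$, the inverse of the map $M\mapsto MB+BM$ is $M\mapsto\int_0^\infty e^{-tB}Me^{-tB}dt$, which preserves order. Hence $M_\pm\ge\frac12(D_\pm-\Omega^2D_\pm^{-1})$. Expanding $(CZ)^*(CZ)$ and substituting $Z^*F\Omega=Z^*CZ-\Gamma D$ gives
\begin{align*}
Z^*(I-C^2)Z&=\tfrac12(D_-M_+D_-+D_+M_-D_+)-\Omega F^*F\Omega\\
&\ge\tfrac12(I-D^2)^{-1}\big[(I-D^2)^2-\Omega^2(3I+D^2)\big].
\end{align*}
The last matrix is positive definite, because $3I+D^2\le3(I+|D|)^2$. So $I-C^2$ has at least $|J|$ positive eigenvalues, as required.

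\smallskip
\emph{Item 2.} Consider triples $(D,w,h)$, where $D$ is real diagonal, $w>0$ and $h$ is a real vector. We require that $C=D+hh^*$ have simple eigenvalues and no eigenvector orthogonal to $h$. Put $\Sigma=\sum_j\operatorname{dist}(D_{jj},\operatorname{spec}C)/w_j$. We claim that in dimension $2^n$ the vector $(\|h\|^2,\|W^{-1}h\|^2,\Sigma)$ can be made arbitrarily close to $(1,n+1,n+1)$.

For $n=0$ take $D=0$ and $w=h=1$. Given a triple, let $c_i$ be the eigenvalues of $C$, with real unit eigenvectors $x_i$ chosen so that $g_i=x_i^*h>0$. For $\varepsilon>0$ define
\[
D'=D\oplus D_c,\qquad w'=(w,\varepsilon\uno),\qquad h'=(h,\varepsilon g).
\]
If we use the basis $(x_i)$ in the first summand, then
\[
D'+h'h'^*=\begin{pmatrix}D_c&\varepsilon gg^*\\ \varepsilon gg^*&D_c+\varepsilon^2gg^*\end{pmatrix}.
\]
By first order perturbation theory, its eigenvalues are $c_i\pm\varepsilon g_i^2+O(\varepsilon^2)$. The eigenvectors tend to $(x_i,\pm e_i)/\sqrt2$, where $(e_i)$ is the canonical basis. So the new triple meets our requirements for small $\varepsilon$. As $\varepsilon\to0$,
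\[
\|h'\|^2\to\|h\|^2,\qquad \|D_{w'}^{-1}h'\|^2=\|W^{-1}h\|^2+\|h\|^2,\qquad \Sigma'\to\Sigma+\sum_ig_i^2=\Sigma+\|h\|^2 .
\]
The claim follows by induction.

Now reorder the coordinates so that $D=D_\mu$, and use the construction of Section \ref{s33} with $Y_0=I$ and $\Delta=hh^*$. By \eqref{real}, $\sum_j\gamma_j=\|h\|\,\|W^{-1}h\|$, which is arbitrarily close to $\sqrt{n+1}$. The left-hand side in item 2 equals $\Sigma$, which is arbitrarily close to $n+1$.
\end{proof}

\end{document}
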